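# Realizing $E_3$-algebras: Drinfeld centers, posets and Gerstenhaber–Schack cochains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to Deligne's conjecture for bialgebras. Over a field algebraic over $\mathbb Q$, every connected augmented $E_3$-algebra is the Gerstenhaber–Schack complex of an ordinary bialgebra.

**Contents.** 1. Introduction. 2. Cochains of a monoidal category. 3. A module that detects the center. 4. Elementary categories. 5. Bialgebras. Appendix A. Free extensions.

## 1. Introduction

This paper takes up the question behind [Ma, BM, BB, BBM]: exactly how much structure does a deformation complex carry? For Hochschild cochains, those papers show that the operations given by universal formulas form a chain model of the little 2-disks operad.

One dimension higher lies the complex $C_{GS}(B)$ that Gerstenhaber and Schack [GS2] attached to a bialgebra $B$. Kontsevich conjectured that the little 3-disks operad $E_3$ acts on it. Such actions were constructed by Shoikhet [Sh1, Sh2] for Hopf algebras and by Ginot and Yalin [GY] for conilpotent dg bialgebras. Batanin and Davydov [BD] used lattice paths to obtain one on the Davydov–Yetter complex of a tensor category.

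These results leave open whether $E_3$ is the whole story. Computing an operad of formulas would not decide this, since a complex may have structure, or satisfy constraints, that no formula expresses. The strongest possible answer is that essentially every $E_3$-algebra occurs. We know of no earlier result of this kind for bialgebras, where even individual brackets have been hard to compute [HL].

We now give a **summary** of the argument.

Section 2 recalls the $E_3$-algebra $Z(\mathcal A)$ of a stable monoidal category $\mathcal A$, and identifies it with $C_{GS}(B)$ when $\mathcal A$ is the derived category of $B$-comodules. This is the $E_3$-structure used throughout. Section 3 constructs, for every $\mathcal A$, one module category on which $Z(\mathcal A)$ acts faithfully. Adjoining such modules repeatedly shows that every $E_3$-ring spectrum has the form $Z(\mathcal A)$. Section 4 shows how to do this while keeping a t-structure and a fibre functor, and how to force $\mathcal A$ to be the derived category of its heart.

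The main result, Theorem 5.1, says that **every connected augmented $E_3$-algebra over a field algebraic over $\mathbb Q$ is equivalent to the Gerstenhaber–Schack complex of a pointed bialgebra**. Without an augmentation one still obtains an abelian monoidal category, and for these categories connectedness is necessary and sufficient. In particular, every connected graded Poisson algebra whose bracket has degree $-2$ and vanishes on pairs of elements of degree 1 is the cohomology of a bialgebra. An appendix supplies the computation with free extensions used in Section 4.

Several ideas come from elsewhere. Encoding cohomology in a single object indexed by a poset goes back to Gerstenhaber and Schack [GS1]. Replacing a homotopical object by a discrete one with the same cohomology is the theme of Kan and Thurston [KT]. Our elementary categories are generated by simple-minded collections in the sense of [KY], and the filtration in the appendix is that of Schwede and Shipley [SS].

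**Convention.** The ground field $k$ is algebraic over $\mathbb Q$. In Sections 2 and 3, apart from 2.5 and 2.6, it may also be the sphere spectrum $\mathbb S$, with $H^d=\pi_{-d}$. We write $M\ge d$ if $H^i(M)=0$ for $i<d$. An $E_3$-algebra $R$ is *connected* if $R\ge0$ and $H^0(R)=k$. It is *augmented* if it comes with an $E_3$-map $R\to k$.

Categories are $\infty$-categories unless called ordinary. We write $\mathrm{Cat}_k$ for the symmetric monoidal category of small, idempotent complete, stable $k$-linear categories. The word *plain* means that stability and linearity are disregarded. Mapping complexes are denoted $\mathrm{Hom}$, mapping spaces $\mathrm{Map}$, and we often write $ab$ for $a\otimes b$.

## 2. Cochains of a monoidal category

**2.1. Centers.** A *monoidal category* is an algebra $\mathcal A$ in $\mathrm{Cat}_k$. Its Drinfeld center is the category $\mathrm{Fun}_{\mathcal A|\mathcal A}(\mathcal A,\mathcal A)$ of bimodule endofunctors. This is the center of $\mathcal A$ in the sense of [HA, §5.3.1], hence an $E_2$-algebra in $\mathrm{Cat}_k$. The endomorphisms of its unit therefore form an $E_3$-algebra
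$$Z(\mathcal A):=\mathrm{Hom}(\mathrm{id}_{\mathcal A},\mathrm{id}_{\mathcal A}),$$
compare [Ch, Definition 4.9]. We write $\mathrm{Fun}_{\mathcal A|}$ and $\mathrm{Fun}_{|\mathcal A}$ for left and right module functors.

**2.2. Lemma.** *For $\mathcal A_1,\dots,\mathcal A_p,\mathcal N\in\mathrm{Cat}_k$, the forgetful functor*
$$\mathrm{Fun}_k(\mathcal A_1\otimes\cdots\otimes\mathcal A_p,\mathcal N)\to\mathrm{Fun}(\mathcal A_1\times\cdots\times\mathcal A_p,\mathcal N)$$
*is fully faithful.*

*Proof.* By induction it suffices to treat $p=1$. Exact functors form a full subcategory, which is linear over $k\otimes_{\mathbb S}k$. The $k$-linear functors are the modules in it over the algebra $k\otimes_{\mathbb S}k\to k$. Since $k$ is algebraic over $\mathbb Q$, this map is a localization at a set of idempotents. Restriction of scalars along it is therefore fully faithful. ∎

Categories of module functors are totalizations of such functor categories. So $Z(\mathcal A)$ does not change if we use plain module functors, and we do so from now on.

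**2.3. The cosimplicial description.** For a monoidal functor $F:\mathcal A\to\mathcal A'$, let $Z(F)$ be the endomorphism complex of $F$ in $\mathrm{Fun}_{\mathcal A|\mathcal A}(\mathcal A,\mathcal A')$. Evaluation at the unit gives a map
$$e:Z(F)\to\mathrm{End}_{\mathcal A'}(1).$$

The functor $F$ is an algebra for the Day convolution on $\mathrm{Fun}(\mathcal A,\mathrm{Ind}\,\mathcal A')$ [HA, §2.2.6]. Its bimodules are the lax bimodule functors, among which the strong ones form a full subcategory. The bar resolution of $F$ gives, naturally in a bimodule $N$,
$$\mathrm{Hom}_{F|F}(F,N)\simeq\mathrm{Tot}_p\ \mathrm{Nat}\big(F(a_1)\cdots F(a_p),\,N(a_1\cdots a_p)\big).\tag{1}$$
Here $\mathrm{Nat}$ is the complex of natural transformations of functors on $\mathcal A^{\times p}$. For $N=F$, formula (1) computes $Z(F)$.

**2.4. Restriction.** If $F$ is fully faithful, (1) shows that $Z(\mathcal A)\to Z(F)$ is an equivalence. We obtain a restriction map
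$$\mathrm{res}:Z(\mathcal A')\to Z(F)\simeq Z(\mathcal A),$$
compatible with composition and with $e$.

Suppose that $\mathcal A$ is the union of full monoidal subcategories $\mathcal A_0\subset\mathcal A_1\subset\cdots$, and let $G$ be a monoidal functor on $\mathcal A$. Then (1) also gives
$$Z(\mathcal A)\simeq\lim Z(\mathcal A_i),\qquad Z(G)\simeq\lim Z(G|_{\mathcal A_i}).\tag{2}$$

**2.5. The Gerstenhaber–Schack complex.** Let $B$ be an ordinary bialgebra. Then $C_{GS}(B)$ is the total complex of the bicosimplicial vector space
$$C^{p,q}=\mathrm{Hom}_k(B^{\otimes p},B^{\otimes q}),\qquad p,q\ge0.$$
In the variable $p$ it is the Hochschild complex of the algebra $B$ with coefficients in $B^{\otimes q}$. In the variable $q$ it is the coHochschild complex of the coalgebra $B$ with coefficients in $B^{\otimes p}$. This is the full complex considered in [Sh2, HL]. Its row $q=0$ computes $\mathrm{Ext}_B(k,k)$.

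Let $\mathcal D_B$ be the bounded derived category of finite-dimensional right $B$-comodules, with forgetful functor $\omega$. For a related comparison using modules, see [PT].

**2.6. Proposition.** *There is an equivalence $Z(\mathcal D_B)\simeq C_{GS}(B)$. Under it, the map $Z(\mathcal D_B)\to Z(\omega)$ is the projection onto the row $q=0$.*

*Proof.* Regard arbitrary comodules as objects of $\mathrm{Ind}\,\mathcal D_B$, and extend $\omega$ to this category. Its right adjoint sends a vector space $V$ to the cofree comodule $V\otimes B$, which is injective. The resulting monad $T$ is lax monoidal.

For a comodule $M$, the cosimplicial object $T^{\bullet+1}M$ is the cobar resolution of $M$. So the inclusion $\iota:\mathcal D_B\to\mathrm{Ind}\,\mathcal D_B$ is, as a bimodule over itself, the totalization of $T^{\bullet+1}\iota$. By (1) and adjunction, $Z(\mathcal D_B)$ is the totalization of the bicosimplicial complex
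$$X^{p,q}=\mathrm{Nat}\big(\omega(M_1\cdots M_p),\ \omega(M_1\cdots M_p)\otimes B^{\otimes q}\big).$$
Its row $q=0$ computes $Z(\omega)$.

The dual of $\omega(M)$ is $\mathrm{Hom}(M,B)$. By Lemma 2.2 and the co-Yoneda lemma, applied in each variable,
$$X^{p,q}\simeq\mathrm{Hom}_k\Big(\Big(\int^{M}\omega(M)\otimes\mathrm{Hom}(M,B)\Big)^{\otimes p},B^{\otimes q}\Big)\simeq\mathrm{Hom}_k(B^{\otimes p},B^{\otimes q}).$$
All terms lie in degree zero, so $X$ is an ordinary bicosimplicial vector space. In Sweedler's notation, $f\in C^{p,q}$ corresponds to the transformation
$$m^1\otimes\cdots\otimes m^p\mapsto m^1_{(0)}\otimes\cdots\otimes m^p_{(0)}\otimes f(m^1_{(1)},\dots,m^p_{(1)}).$$

The inner cofaces in $p$ substitute $M_iM_{i+1}$ for one variable, and so multiply two arguments of $f$. The outer ones use the lax monoidal structure of $T^{q+1}$, and so multiply the value of $f$ by the iterated coproduct of the extra argument. The cofaces in $q$ insert the unit of $T$. They give the two coactions on $B^{\otimes p}$ and the coproducts of the $q$ outputs. These are the cofaces of 2.5. ∎

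We give $C_{GS}(B)$ the $E_3$-structure of $Z(\mathcal D_B)$.

**2.7. Categories over an $E_3$-algebra.** Let $R$ be an $E_3$-algebra. Then $\mathrm{Perf}(R)$ is an $E_2$-algebra in $\mathrm{Cat}_k$, so its modules form a presentably monoidal category $(\mathrm{Cat}_R,\otimes_R)$ [HA, §§4.8.5, 5.1.2]. In an object of $\mathrm{Cat}_R$ the mapping complexes are $R$-modules, and one has the Künneth formula
$$\mathrm{Hom}(x\boxtimes x',y\boxtimes y')\simeq\mathrm{Hom}(x,y)\otimes_R\mathrm{Hom}(x',y').\tag{3}$$

A *monoidal $R$-category* is an algebra $\mathcal A$ in $\mathrm{Cat}_R$. By the universal property of the center, it comes with an $E_2$-functor from $\mathrm{Perf}(R)$ to its Drinfeld center. This yields a map of $E_3$-algebras
$$s:R\to Z(\mathcal A),$$
and $e\circ s$ is the unit map $R\to\mathrm{End}(1)$. When the unit map is an equivalence we write $\mathrm{End}(1)=R$. In that case $s$ is an equivalence as soon as $e$ is.

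An augmentation of $R$ makes $\mathrm{Perf}(k)$ a monoidal $R$-category.

## 3. A module that detects the center

Fix a monoidal category $\mathcal A$.

**3.1. The action of the center.** Let $\mathcal X$ be a right $\mathcal A$-module in plain categories, or in plain categories over some base. Since $\mathcal X\simeq\mathcal X\otimes_{\mathcal A}\mathcal A$, each bimodule endofunctor $\Phi$ of $\mathcal A$ gives a module endofunctor $\rho_{\mathcal X}(\Phi)$ of $\mathcal X$. Its underlying functor is $x\mapsto x\otimes\Phi(1)$. This construction commutes with module functors.

For a module $\mathcal M$ in $\mathrm{Cat}_k$ it induces a map $\rho_{\mathcal M}$ from $Z(\mathcal A)$ to the endomorphisms of $\mathrm{id}_{\mathcal M}$ in $\mathrm{Fun}_{|\mathcal A}(\mathcal M,\mathcal M)$. We shall construct $\mathcal M$ so that this map is injective on cohomology.

**3.2. The action fibration.** A left $\mathcal A$-module $\mathcal N$ is the same as its bar construction $[n]\mapsto\mathcal A^{\times n}\times\mathcal N$, which is a simplicial category over $[n]\mapsto\mathcal A^{\times n}$ [HA, §4.2.2]. Passing to cocartesian fibrations over $\Delta^{op}$ gives a functor $\mathcal N^{\circledast}\to\mathcal I$, which we model by an isofibration. It has the following properties.

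(a) The fibres are equivalent to $\mathcal N$. A morphism $f:(a_1,\dots,a_n)\to(b_1,\dots,b_m)$ of $\mathcal I$, lying over $\alpha:[m]\to[n]$, has a *tail* $t_f=a_{\alpha(m)+1}\cdots a_n$. The space of morphisms $x\to x'$ over $f$ is $\mathrm{Map}(t_fx,x')$.

(b) The construction commutes with taking the product with a fixed category. The functor $\mathrm{Fun}_{\mathcal A|}(\mathcal N,\mathcal N')\to\mathrm{Fun}_{/\mathcal I}(\mathcal N^\circledast,\mathcal N'^\circledast)$ is fully faithful. Its image consists of the functors that preserve edges cocartesian over $\Delta^{op}$.

Take $\mathcal N=\mathcal A$ and put $\mathcal E=\mathcal N^\circledast$. By (b), right multiplication makes $\mathcal E$ a right $\mathcal A$-module over $\mathcal I$, and $\rho_{\mathcal E}(\Phi)=\Phi^\circledast$.

By [Ke, Theorem 6.3.7.1], there are a poset $P$ and a *universally localizing* map $P\to\mathcal I$. This means that for every $\mathcal X\to\mathcal I$ the projection $\mathcal X\times_{\mathcal I}P\to\mathcal X$ is a localization. In particular, precomposition with it is fully faithful. The poset constructed there consists of the nondegenerate simplices of a nonsingular simplicial set, so **each element of $P$ has finitely many predecessors**.

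Put $\mathcal E_P=\mathcal E\times_{\mathcal I}P$. For $p\le q$ let $t_{pq}\in\mathcal A$ be the tail of the corresponding morphism of $\mathcal I$, so that $t_{pp}=1$. The objects of $\mathcal E_P$ are pairs $(p,a)$, and
$$\mathrm{Map}\big((p,a),(q,b)\big)=\begin{cases}\mathrm{Map}(t_{pq}a,b)&\text{if }p\le q,\\ \emptyset&\text{otherwise.}\end{cases}$$

**3.3. The detecting module.** Let $\widehat{\mathcal M}$ be the category of presheaves of spectra on $\mathcal E_P$ that are exact on each fibre. It is closed under limits and colimits of presheaves. Let $L$ be the left adjoint of its inclusion, and put $j(x)=L\Sigma^\infty_+\mathrm{Map}(-,x)$.

Then $\mathrm{Hom}(j(x),G)=G(x)$ for $G\in\widehat{\mathcal M}$. Hence $j$ is exact on each fibre, and its values are compact generators. Let $\mathcal M$ be the category of compact objects of $\widehat{\mathcal M}$.

On each fibre of $\mathcal E_P$, the action of $\mathcal A$ is exact in both variables. It therefore extends to $\mathcal M$, making $j$ a module functor [HA, §4.8.1]. Put $y_p=j(p,1)$, so that $j(p,a)=y_pa$.

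**3.4. Proposition.** *One has*
$$\mathrm{Hom}(y_pa,y_qb)\simeq\begin{cases}\mathrm{Hom}(t_{pq}a,b)&\text{if }p\le q,\\0&\text{otherwise,}\end{cases}$$
*where the equivalence is given by precomposition with a morphism $y_p\to y_qt_{pq}$. The functor $\mathcal E_P\to\mathcal M\times P$ is fully faithful.*

*Proof.* Let $h(b)$ be the cofibre of $\Sigma^\infty_+\mathrm{Map}(-,(q,0))\to\Sigma^\infty_+\mathrm{Map}(-,(q,b))$, and put
$$\tilde h=\operatorname{colim}_n\Sigma^{-n}h(b[n]).$$
For $G\in\widehat{\mathcal M}$ we have $\mathrm{Hom}(\Sigma^{-n}h(b[n]),G)=G(q,b)$, compatibly in $n$. Thus $L\tilde h=j(q,b)$.

The value of $\tilde h$ at $(p,a)$ is zero unless $p\le q$. If $p\le q$, it is
$$\operatorname{colim}_n\Sigma^{-n}\Sigma^\infty\Omega^\infty\big(\mathrm{Hom}(t_{pq}a,b)[n]\big)\simeq\mathrm{Hom}(t_{pq}a,b).$$
So $\tilde h$ is already exact on fibres, and $\tilde h=j(q,b)$. This proves the formula.

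It also shows that $j$ induces an equivalence on mapping spaces whenever $p\le q$, which is the last assertion. The morphism $y_p\to y_qt_{pq}$ corresponds to the identity of $t_{pq}$. ∎

**3.5. Proposition.** *The map $\rho_{\mathcal M}$ is injective on $H^*Z(\mathcal A)$.*

*Proof.* Let a superscript indicate the base over which functors are taken. Consider
$$\mathrm{Fun}_{\mathcal A|\mathcal A}(\mathcal A,\mathcal A)\to\mathrm{Fun}^{\mathcal I}_{|\mathcal A}(\mathcal E,\mathcal E)\to\mathrm{Fun}^{P}_{|\mathcal A}(\mathcal E_P,\mathcal E_P)\to\mathrm{Fun}_{|\mathcal A}(\mathcal E_P,\mathcal M).$$
Each category of right module functors out of an $\mathcal X$ is the totalization, over $r$, of categories of functors out of $\mathcal X\times\mathcal A^{\times r}$. For each $r$ the three arrows are fully faithful:

- the first by 3.2(b);
- the second because $\mathcal E_P\times\mathcal A^{\times r}\to\mathcal E\times\mathcal A^{\times r}$ is a localization;
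- the third by Proposition 3.4.

So the composite is fully faithful. It sends $\Phi$ to $j\circ\rho_{\mathcal E_P}(\Phi)\simeq\rho_{\mathcal M}(\Phi)\circ j$. A morphism $\mathrm{id}\to\mathrm{id}[d]$ that becomes null under $\rho_{\mathcal M}$ is therefore null. ∎

**3.6. Adjoining a module.** Now let $\mathcal A$ be a monoidal $R$-category and $\mathcal N$ a right $\mathcal A$-module in $\mathrm{Cat}_k$. Then $\mathcal N$ is also a right $\mathcal A$-module in $\mathrm{Cat}_R$. Let $\mathcal A\langle\mathcal N\rangle$ be the tensor algebra over $\mathcal A$ of the bimodule $\mathcal A\otimes_R\mathcal N$:
$$\mathcal A\langle\mathcal N\rangle=\bigoplus_{m\ge0}\mathcal A\otimes_R\mathcal N^{\otimes_Rm}.\tag{4}$$
The summands are mutually orthogonal, so $\mathcal A$ is a full monoidal subcategory. The functor $\mu:\mathcal N\to\mathcal A\langle\mathcal N\rangle$, $n\mapsto1\boxtimes n$, is right $\mathcal A$-linear. By (3) it is fully faithful if $\mathrm{End}(1)=R$.

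To extend a monoidal $R$-functor from $\mathcal A$ to $\mathcal A\langle\mathcal N\rangle$, it suffices to give a right $\mathcal A$-linear functor from $\mathcal N$ to its target. For the detecting module we write
$$\mathcal A^\sharp=\mathcal A\langle\mathcal M\rangle.$$

Let $G:\mathcal A\langle\mathcal N\rangle\to\mathcal T$ be a monoidal functor. Define
$$\Theta:\mathrm{Fun}_{\mathcal A|\mathcal A}(\mathcal A,\mathcal T)\to\mathrm{Fun}_{|\mathcal A}(\mathcal N,\mathcal T)$$
by sending $\Psi$ to the composite
$$\mathcal N\simeq\mathcal N\otimes_{\mathcal A}\mathcal A\xrightarrow{G\mu\otimes\Psi}\mathcal T\otimes_{\mathcal A}\mathcal T\to\mathcal T.$$

**3.7. Lemma.** *If $z\in H^*Z(G)$ and $e(z)=0$, then $\Theta(z|_{\mathcal A})=0$.*

*Proof.* Put $\mathcal A'=\mathcal A\langle\mathcal N\rangle$. For an $\mathcal A'$-bimodule functor $\Psi':\mathcal A'\to\mathcal T$, left linearity gives $\Theta(\Psi'|_{\mathcal A})\simeq\Psi'\mu$, naturally in $\Psi'$. Hence $\Theta(z|_{\mathcal A})=z\mu$.

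Evaluation at $1$ is an equivalence $\mathrm{Fun}_{|\mathcal A'}(\mathcal A',\mathcal T)\simeq\mathcal T$. So $z$ is null as a morphism of right module functors, and therefore so is $z\mu$. ∎

**3.8. Proposition.** *Suppose that $\mathrm{End}_{\mathcal A}(1)=R$. Then $\mathrm{res}:H^*Z(\mathcal A^\sharp)\to H^*Z(\mathcal A)$ vanishes on the kernel of $e$.*

*Proof.* Apply Lemma 3.7 with $G=\mathrm{id}$. On bimodule functors with values in $\mathcal A\subset\mathcal A^\sharp$, the functor $\Theta$ is $\mu\circ\rho_{\mathcal M}$. So $e(z)=0$ implies $\mu\,\rho_{\mathcal M}(\mathrm{res}\,z)=0$. Since $\mu$ is fully faithful, $\rho_{\mathcal M}(\mathrm{res}\,z)=0$. Now use Proposition 3.5. ∎

The section ends with a realization theorem that needs no connectivity hypothesis.

**3.9. Theorem.** *Every $E_3$-ring spectrum, and every $E_3$-algebra over $k$, is equivalent to $Z(\mathcal A)$ for some monoidal category $\mathcal A$.*

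*Proof.* Given $R$, put $\mathcal A_0=\mathrm{Perf}(R)$ and $\mathcal A_{i+1}=\mathcal A_i^\sharp$. Let $\mathcal A$ be the union. All these categories have $\mathrm{End}(1)=R$, and $e:Z(\mathcal A_i)\to R$ is split by $s$. By (2), Proposition 3.8 and the lemma below, $e:Z(\mathcal A)\to R$ is an equivalence. Hence so is the $E_3$-map $s$. ∎

**3.10. Lemma.** *Let $\cdots\to Z_1\to Z_0$ be a tower of complexes with compatible maps $e:Z_i\to E$, each surjective on cohomology. If every map $H^*Z_{i+1}\to H^*Z_i$ vanishes on the kernel of $e$, then $\lim Z_i\to E$ is an equivalence.*

*Proof.* The fibres of the maps $e$ form a tower whose transition maps are zero on cohomology. Its limit vanishes by the Milnor sequence. ∎

## 4. Elementary categories

From now on $k$ is a field and $R$ is connected. If $M\ge d$ and $N\ge d'$ are $R$-modules, then $M\otimes_RN\ge d+d'$. Indeed, the normalized bar construction has layers $M\otimes(R/k[1])^{\otimes n}\otimes N$, and $R/k[1]\ge0$.

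Call an $R$-module $M$, equipped with a map $R\to M$, *unit-like* if the cofibre of this map is $\ge1$. The estimate just given has two consequences:

- a tensor product of unit-like modules is unit-like;
- a tensor product of modules $\ge0$ is $\ge1$ as soon as one factor is.

**4.1. Definition.** An *elementary category* is a monoidal $R$-category $\mathcal A$ with a set $\mathcal S$ of objects such that:

(E1) $\mathcal S$ generates $\mathcal A$ as a thick subcategory, contains $1$, and is closed under $\otimes$ up to equivalence;

(E2) $\mathrm{End}(1)=R$;

(E3) $\mathrm{End}(S)$ is unit-like for $S\in\mathcal S$, and $\mathrm{Hom}(S,S')\ge1$ for distinct $S,S'\in\mathcal S$.

If $R$ is augmented, we also require:

(E4) a monoidal $R$-functor $\omega:\mathcal A\to\mathrm{Perf}(k)$ with $\omega(S)\simeq k$ for all $S\in\mathcal S$.

An *extension* is a fully faithful monoidal $R$-functor that carries $\mathcal S$ into the new set of generators and commutes with $\omega$.

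The category $\mathrm{Perf}(R)$, with $\mathcal S=\{1\}$, is elementary. A filtered colimit of elementary categories along extensions is elementary.

**4.2. Lemma.** *An elementary category has a bounded t-structure whose heart $\mathcal A^\heartsuit$ is the closure of $\mathcal S$ under extensions. The heart has finite length, its simple objects are the elements of $\mathcal S$, and it is closed under $\otimes$. In the augmented case, $\omega$ restricts to an exact faithful functor from $\mathcal A^\heartsuit$ to vector spaces.*

*Proof.* This is the usual argument for simple-minded collections [KY]. Consider the objects having a finite filtration with layers $S[i]$, $S\in\mathcal S$. For such an object, choose a filtration of minimal length.

Suppose that a layer $S[i]$ lies directly below a layer $S'[j]$ with $j>i$. The connecting class lies in $H^{i+1-j}\mathrm{Hom}(S',S)$, so by (E3) it is zero or invertible. Minimality excludes the second case, and so the two layers can be interchanged. We may therefore arrange that the shifts decrease weakly along the filtration.

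This provides truncation triangles, and (E3) provides the required orthogonality. We obtain a bounded t-structure with the stated heart. A category with a bounded t-structure is idempotent complete [LC], so our subcategory is all of $\mathcal A$.

A nonzero subobject of $S$ contains some $S'\in\mathcal S$, and a nonzero map $S'\to S$ is invertible. Thus $S$ is simple. The last two assertions follow from (E1) and (E4). ∎

In particular, extensions are t-exact, and the heart of a filtered colimit is the union of the hearts.

**4.3. Proposition.** *If $\mathcal A$ is elementary, then $\mathcal A^\sharp$ can be made an extension of $\mathcal A$.*

*Proof.* For $p<q$ choose $b_{pq}$ such that $t_{pq}$ is a finite extension of objects $X[-i]$ with $X\in\mathcal A^\heartsuit$ and $i\le b_{pq}$. Then
$$\mathrm{Hom}(t_{pq}S,S')\ge-b_{pq}\qquad\text{for all }S,S'\in\mathcal S.$$
Each $q$ has finitely many predecessors, so we can recursively choose integers $n_q$ with $n_q<n_p-b_{pq}$ for all $p<q$.

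Put $\bar y_p=y_p[n_p]$. By Proposition 3.4, $\mathrm{Hom}(\bar y_pS,\bar y_qS')$ equals $\mathrm{Hom}(S,S')$ if $p=q$, and is $\ge1$ otherwise.

As generators of $\mathcal A^\sharp$ take the words
$$S_0\,\bar y_{p_1}S_1\cdots\bar y_{p_m}S_m,\qquad m\ge0,\quad S_i\in\mathcal S.$$
Conditions (E1) and (E2) are clear. Condition (E3) follows from (3), (4) and the two consequences listed at the start of this section.

It remains to extend $\omega$. Fix $p$, and divide $\mathcal M$ by the submodule generated by the $y_q$ with $q\ne p$. We claim that the quotient is $y_p\mathcal A\simeq\mathcal A$.

First divide by the $y_q\mathcal A$ with $q\not\ge p$. These receive no maps from the $y_{q'}\mathcal A$ with $q'\ge p$, so this quotient is the subcategory generated by the latter. Then divide by the $y_q\mathcal A$ with $q>p$. These admit no maps to $y_p\mathcal A$, and the claim follows.

Let $\pi_p:\mathcal M\to\mathcal A$ be the quotient functor. The right $\mathcal A$-linear functor $\bigoplus_p\omega\pi_p[-n_p]$ sends each $\bar y_p$ to $k$. It therefore takes values in $\mathrm{Perf}(k)$, and by 3.6 it defines the required extension of $\omega$. ∎

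The next step removes the difference between an elementary category and the derived category of its heart.

**4.4. Proposition.** *Let $\mathcal A$ be elementary, let $X,Y\in\mathcal A^\heartsuit$, and let $z:X\to Y[n]$ with $n\ge2$. There are an extension $\mathcal A\subset\mathcal A'$ and an epimorphism $x\to X$ in $\mathcal A'^\heartsuit$ whose composite with $z$ is zero.*

*Proof.* Let $F$ be the fibre of $z$. Let $\mathcal A'=\mathcal A\langle x\to F\rangle$ be obtained by freely adjoining an object $x$ with a map to $F$, as in Appendix A. By Lemma A.2, $\mathcal A\to\mathcal A'$ is fully faithful.

Let $w$ be the fibre of $x\to F$, and let $W$ be the fibre of the composite $x\to F\to X$. There are exact triangles
$$w\to W\to Y[n-1],\qquad X[-1]\to W\to x.\tag{5}$$
As generators of $\mathcal A'$ take the words $S_0WS_1\cdots WS_m$. Conditions (E1) and (E2) hold.

To verify (E3), let $u=S_0W\cdots WS_m$ and $v=S'_0W\cdots WS'_l$. Apply the first triangle of (5) to each $W$ in $u$, and the second to each $W$ in $v$. This gives a finite filtration of $\mathrm{Hom}(u,v)$ with layers $\mathrm{Hom}(u',v')$. Here $u'$ arises by replacing each $W$ by $w$ or $Y[n-1]$, and $v'$ arises by replacing each $W$ by $x$ or $X[-1]$.

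By Lemma A.2, such a layer vanishes unless $u'$ has as many letters $w$ as $v'$ has letters $x$. In that case it is a tensor product over $R$ of complexes
$$\mathrm{Hom}\big(A[(n-1)\alpha],A'[-\beta]\big)\ \ge\ (n-1)\alpha+\beta,\qquad A,A'\in\mathcal A^\heartsuit.$$
The numbers $\alpha$ and $\beta$ count the letters $Y[n-1]$ and $X[-1]$ in the corresponding segments of $u'$ and $v'$. Since $n\ge2$, every layer involving one of these letters is $\ge1$.

The one remaining layer is the target of the map induced by $w\to W\to x$:
$$\mathrm{Hom}(u,v)\to\mathrm{Hom}(S_0w\cdots wS_m,\ S'_0x\cdots xS'_l).$$
So this map has fibre $\ge1$. Its target is zero if $m\ne l$, and is $\bigotimes_i\mathrm{Hom}(S_i,S'_i)$ if $m=l$. The target is thus $\ge1$ when $u\ne v$. When $u=v$ it is unit-like, and its unit is the image of $\mathrm{id}_u$. This proves (E3).

In the augmented case $\omega(z)=0$ for degree reasons, so $\omega(F)\to\omega(X)$ has a section $\sigma$. Extend $\omega$ by sending $x\to F$ to
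$$(0,\sigma):k\oplus\omega(X)\to\omega(F).$$
Then $\omega(W)\simeq k$, which gives (E4).

Finally, the triangle $W\to x\to X$ shows that $x$ lies in the heart and that $x\to X$ is an epimorphism. This map factors through $F$, so its composite with $z$ is zero. ∎

One more extension will let us control the row $q=0$.

**4.5. Proposition.** *Suppose that $R$ is augmented and $H^1(R)=0$. Let $\mathcal A$ be elementary, and regard $\mathcal N=\mathrm{Perf}(k)$ as a right $\mathcal A$-module through $\omega$. Then $\mathcal A\langle\mathcal N\rangle$ is an extension of $\mathcal A$. If $\omega'$ denotes its fibre functor, the restriction $H^*Z(\omega')\to H^*Z(\omega)$ vanishes on the kernel of $e$.*

*Proof.* Let $\theta=k\in\mathcal N$. Then $\theta S\simeq\theta$ for $S\in\mathcal S$, and $\mathrm{End}(\theta)=k$ is unit-like because $H^1(R)=0$. By (3) and (4), the words $S\theta^m$ satisfy (E1)–(E3). Extend $\omega$ by the identity of $\mathcal N$.

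Apply Lemma 3.7 with $G=\omega'$ and $\mathcal T=\mathrm{Perf}(k)$. Here $\Theta$ is the base change equivalence
$$\mathrm{Fun}_{\mathcal A|\mathcal A}(\mathcal A,\mathcal T)\simeq\mathrm{Fun}_{\mathcal T|\mathcal A}(\mathcal T,\mathcal T),$$
followed by forgetting the left action of $\mathcal T$. The latter functor is fully faithful by Lemma 2.2, and the claim follows. ∎

## 5. Bialgebras

Following [EGNO], a *ring category* is an ordinary $k$-linear abelian monoidal category with objects of finite length, finite-dimensional morphism spaces, biexact tensor product and $\mathrm{End}(1)=k$. The finite-dimensional comodules over a bialgebra form a ring category. A bialgebra is *pointed* if its simple comodules are one-dimensional.

We use two standard facts about an ordinary abelian category $\mathcal C$.

(D1) The functor $\mathcal C\to D^b(\mathcal C)$ is the universal exact functor to a stable category. This universal property is compatible with multilinear functors and monoidal structures [NW].

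(D2) Let $\mathcal C$ be the heart of a bounded t-structure on $\mathcal A$. Then $D^b(\mathcal C)\to\mathcal A$ is an equivalence if every morphism $X\to Y[n]$, with $X,Y\in\mathcal C$ and $n\ge2$, is annihilated by precomposition with some epimorphism of $\mathcal C$ [BBD, 3.1.16].

We can now state the main theorem.

**5.1. Theorem.** *Let $R$ be an $E_3$-algebra over a field $k$ algebraic over $\mathbb Q$.*

1. *There is a ring category $\mathcal C$ with $R\simeq Z(D^b(\mathcal C))$ if and only if $R$ is connected.*
2. *If $R$ is connected and augmented, there are a pointed bialgebra $B$ and an equivalence of $E_3$-algebras*
$$R\simeq C_{GS}(B).$$
3. *If in addition $H^1(R)=0$, one can choose $B$ with $\mathrm{Ext}_B(k,k)=k$. The subcomplex of $C_{GS}(B)$ on which $q\ge1$ is then equivalent to the augmentation ideal of $R$.*

The subcomplex in (3) is the one used to deform $B$ as a quasi-bialgebra. Its cochains of degree 3 are the first-order changes of the product, the coproduct and the associator.

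*Proof.* Let $\mathcal C$ be a ring category. By (D1), the natural transformations in formula (1) for $Z(D^b(\mathcal C))$ can be computed on $\mathcal C^{\times p}$. They are then limits of complexes $\ge0$. Hence $Z(D^b(\mathcal C))\ge0$, and its $H^0$ embeds in $H^0\mathrm{End}(1)=k$. This proves the necessity in (1).

Now let $R$ be connected. We construct extensions
$$\mathrm{Perf}(R)=\mathcal A_0\subset\mathcal A_1\subset\mathcal A_2\subset\cdots.$$
Given $\mathcal A_i$, well-order the equivalence classes of morphisms $X\to Y[n]$ with $X,Y\in\mathcal A_i^\heartsuit$ and $n\ge2$. Apply Proposition 4.4 to each of them in turn, taking colimits at limit ordinals. Call the resulting extension $\mathcal A'_i$. In case (3), enlarge $\mathcal A_i'$ once more by Proposition 4.5. Finally put
$$\mathcal A_{i+1}=(\mathcal A'_i)^\sharp,$$
which is an extension by Proposition 4.3. The union $\mathcal A$ of the $\mathcal A_i$ is elementary.

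The restriction $Z(\mathcal A_{i+1})\to Z(\mathcal A_i)$ factors through $Z(\mathcal A'_i)$. By Proposition 3.8 it vanishes on the kernel of $e$ in cohomology. Formula (2) and Lemma 3.10 show that $e:Z(\mathcal A)\to R$ is an equivalence. Hence
$$s:R\to Z(\mathcal A)$$
is an equivalence of $E_3$-algebras.

Put $\mathcal C=\mathcal A^\heartsuit$. By Lemma 4.2 this is a ring category. Its morphism spaces are finite-dimensional because its objects have finite length and its simple objects have endomorphism ring $k$.

Any morphism $X\to Y[n]$ as in (D2) lies in some $\mathcal A_i$, and is annihilated by an epimorphism in $\mathcal A'_i$. So the $k$-linear monoidal functor $D^b(\mathcal C)\to\mathcal A$ provided by (D1) is an equivalence. This proves (1).

If $R$ is augmented, $\omega$ is an exact faithful monoidal functor from $\mathcal C$ to finite-dimensional vector spaces. By Tannaka reconstruction [Sc], $\mathcal C$ is the monoidal category of finite-dimensional comodules over a bialgebra $B$, and $\omega$ is the forgetful functor. This bialgebra is pointed by (E4). Thus $\mathcal A\simeq\mathcal D_B$, and Proposition 2.6 gives (2).

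In case (3), Proposition 4.5, formula (2) and Lemma 3.10 give $Z(\omega)\simeq k$. By Proposition 2.6, the row $q=0$ therefore has cohomology $k$. The subcomplex with $q\ge1$ is the fibre of the projection onto that row, which proves (3). ∎

A *3-algebra* is a unital graded commutative algebra with a Lie bracket of degree $-2$ satisfying the Leibniz rule. The cohomology of an $E_3$-algebra is a 3-algebra.

**5.2. Corollary.** *Let $H$ be a 3-algebra with $H^{<0}=0$, $H^0=k$ and $[H^1,H^1]=0$. Then $H$ is isomorphic to the Gerstenhaber–Schack cohomology of a pointed bialgebra. In particular:*

1. *every connected graded commutative algebra occurs as $H^*_{GS}(B)$;*
2. *every graded Lie algebra concentrated in degrees $\ge-1$ occurs as $H^{>0}_{GS}(B)[2]$;*
3. *the only identities satisfied by the product and bracket of classes of degree $\ge3$ in all $H^*_{GS}(B)$ are those of 3-algebras.*

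*Proof.* The projection $H\to k$ is a map of 3-algebras. The operad $E_3$ is formal over $\mathbb Q$ [FW], so $H$ is the cohomology of a connected augmented $E_3$-algebra. Apply Theorem 5.1.

For (1), use the zero bracket. For (2), use $k\oplus\mathfrak g[-2]$ with zero product on $\mathfrak g[-2]$. For (3), use free 3-algebras. ∎

**5.3. Variant.** The conclusion of Theorem 5.1(2) persists over any field $K\supset k$, for instance $\mathbb C$, provided that $R$ is defined over $k$ and has finite-dimensional cohomology in each degree. That is, $R\otimes K\simeq C_{GS}(B\otimes K)$ as $E_3$-algebras over $K$.

To see this, note that the steps of Propositions 4.3 and 4.4 keep all mapping complexes perfect over $R$. So the mapping complexes of $\mathcal A$ have finite-dimensional cohomology in each degree. For a vector space $V$, consider the evaluation
$$e_V:\mathrm{Hom}_{\iota|\iota}(\iota,\iota\otimes V)\to R\otimes V,$$
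where $\iota:\mathcal A\to\mathrm{Ind}\,\mathcal A$ is the inclusion.

If $V$ is a product of copies of $k$, then (1) shows that $e_V$ is a product of copies of $e$, hence an equivalence. Every vector space is a retract of such a product, so $e_K$ is an equivalence.

By base change, the source of $e_K$ is the $K$-linear version of $Z$ for $\mathcal A\otimes K\simeq\mathcal D_{B\otimes K}$. The proof of Proposition 2.6 identifies it with $C_{GS}(B\otimes K)$. The structure map from $R\otimes K$ is a section of $e_K$, and so is an equivalence.

**5.4. Remark.** Theorem 5.1 shows that any structure present on all Gerstenhaber–Schack complexes is already present on all connected augmented $E_3$-algebras. We record what it does not show.

- The bialgebras constructed are infinite-dimensional and have no antipode. We do not know whether Hopf algebras suffice.
- The smaller subcomplex with $p,q\ge1$ is not prescribed by our construction.
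- We have not compared the $E_3$-structure of Section 2 with those of [Sh2] and [GY], which were defined for other classes of bialgebras.

## Appendix A. Free extensions

**A.1. Adjoining an object with a map.** For a finite poset $I$, let $k[I]=\mathrm{Fun}(I^{op},\mathrm{Perf}(k))$ be the free object of $\mathrm{Cat}_k$ on $I$. Put $U=\mathrm{Perf}(R)$ and $V=U\otimes k[\Delta^1]$. Thus $V$ is freely generated by an arrow $x\to f$. Let $U\to V$ select $f$.

Given a monoidal $R$-category $\mathcal A$ and $F\in\mathcal A$, let $U\to\mathcal A$ select $F$. Define $\mathcal A\langle x\to F\rangle$ as the pushout
$$\mathcal A\sqcup_{T(U)}T(V)$$
of algebras in $\mathrm{Cat}_R$, where $T$ is the free algebra functor. Extending a monoidal $R$-functor $G$ from $\mathcal A$ to this pushout amounts to choosing an arrow with target $G(F)$. Let $w$ be the fibre of $x\to F$.

**A.2. Lemma.** *The functor $\mathcal A\to\mathcal A\langle x\to F\rangle$ is fully faithful, and its target is generated by words in $x$ and objects of $\mathcal A$. For $a_i,b_i\in\mathcal A$,*
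$$\mathrm{Hom}(a_0wa_1\cdots wa_m,\ b_0xb_1\cdots xb_l)\simeq\begin{cases}\mathrm{Hom}(a_0,b_0)\otimes_R\cdots\otimes_R\mathrm{Hom}(a_m,b_m)&\text{if }m=l,\\0&\text{if }m\ne l.\end{cases}$$
*For $m=l$, the equivalence is given by inserting the map $w\to x$ between the factors.*

*Proof.* Undecorated tensor products in this proof are taken in $\mathrm{Cat}_R$.

*Step 1: the filtration.* Consider the $\mathcal A$-bimodule
$$\mathcal X=\mathcal A\sqcup_{\mathcal A\otimes U\otimes\mathcal A}(\mathcal A\otimes V\otimes\mathcal A),$$
pointed by $\mathcal A\to\mathcal X$. By universal properties, $\mathcal A\langle x\to F\rangle$ is the free algebra on this pointed bimodule. By [HA, §3.1.3], it is the colimit of the powers $\mathcal X^{\otimes_{\mathcal A}m}$ over the category of finite ordinals and injections.

Filtering by $m$ gives a sequence $\mathcal A=J_0\to J_1\to\cdots$ with that colimit. The map $J_{m-1}\to J_m$ is a cobase change of the $m$-fold pushout product of $\mathcal A\to\mathcal X$. It is therefore a cobase change of
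$$i_m:Q_m\to\mathcal A\otimes(V\otimes\mathcal A)^{\otimes m},$$
the $m$-fold pushout product of $U\to V$ with copies of $\mathcal A$ interleaved. This proves the assertion about generators.

*Step 2: the maps $i_m$.* Let $\square$ be the poset of subsets of $\{1,\dots,m\}$. The punctured cube $\square\setminus\{\emptyset\}$ is the colimit of its faces. Hence $i_m$ is obtained by tensoring
$$k[\square\setminus\{\emptyset\}]\to k[\square]$$
over $k$ with $\mathcal A^{\otimes(m+1)}$.

This last functor is fully faithful. Its right orthogonal is generated by $x^{\boxtimes m}$ and its left orthogonal by $w^{\boxtimes m}$. Each of these objects generates $k[\square]$ together with the image, so the functor has both adjoints. Tensoring preserves adjunctions, so $i_m$ is also fully faithful with both adjoints.

The words $b_0x\cdots xb_m$ are right orthogonal to $Q_m$, and the words $a_0w\cdots wa_m$ are left orthogonal to it. In $k[\Delta^1]$ we have $\mathrm{Hom}(w,x)=k$. So in the target of $i_m$, the mapping complex between these two words is $\bigotimes_i\mathrm{Hom}(a_i,b_i)$, by (3).

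*Step 3: cobase change.* Let $i:\mathcal U\to\mathcal V$ be fully faithful with right adjoint $r$, and let $g:\mathcal U\to\mathcal W$ be any exact functor. Form the pushout $\mathcal W'$, with structure maps $i':\mathcal W\to\mathcal W'$ and $g':\mathcal V\to\mathcal W'$.

Categories of exact functors out of $\mathcal W'$ are pullbacks. So the pair $(\mathrm{id},gr)$ defines a functor $r':\mathcal W'\to\mathcal W$ with $r'i'=\mathrm{id}$. The identity of $i'$, together with $g'$ applied to the counit of $i\dashv r$, defines a transformation $i'r'\to\mathrm{id}$. It becomes invertible after composing with $i'$ or with $r'$, as one checks on $\mathcal W$ and $\mathcal V$.

Thus $i'$ is fully faithful with right adjoint $r'$, and $r'g'=gr$. In particular, $g'$ carries the right orthogonal of $\mathcal U$ into the right orthogonal of $\mathcal W$. The same argument applies to left adjoints and left orthogonals. Moreover $\mathcal W'/\mathcal W\simeq\mathcal V/\mathcal U$, because pushouts compose.

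*Conclusion.* Each $J_{m-1}\to J_m$ is fully faithful, and hence so is $\mathcal A\to\operatorname{colim}J_m$. A word with $m$ letters $w$ lies in $J_m$ and is left orthogonal to $J_{m-1}$. A word with $l$ letters $x$ lies in $J_l$ and is right orthogonal to $J_{l-1}$. This gives the vanishing for $m\ne l$.

For $m=l$, orthogonality allows the mapping complex to be computed in $J_m/J_{m-1}$. By Step 3 this is the quotient of the target of $i_m$ by $Q_m$. The mapping complex is therefore the one found in Step 2. ∎
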